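\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nu}{\operatorname{Nu}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Failure of the Sharp Material Interface Limit at Infinite Time]{Failure of the Sharp Material Interface Limit of the Darcy--Boussinesq System at Infinite Time}
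\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On finite time intervals, the Darcy--Boussinesq model for convection in a layered porous medium is the limit of models whose interfaces are replaced by transition zones of width $\eps$. We show that this limit can fail for the Nusselt number. For each medium in an open set there is a Rayleigh number at which the maximal convective flux of the diffuse model stays, for all small $\eps$, below an arbitrarily small fraction of that of the sharp model. For a second open set of media, and all initial data in an open set, the Nusselt number has no limit as $\eps\to0$. Both results follow from a structure theorem. By choosing the layers one can prescribe, up to a small error, the long-time dynamics, the flux, and the perturbation that the transition zones cause. There is no forcing, and the porosity and diffusivity are constant.
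\end{abstract}
\maketitle

\section{Introduction}

Buoyancy-driven flow through porous rock carries heat in geothermal reservoirs and dissolved carbon dioxide in saline aquifers \cite{NB,HN}. Such formations are usually stratified. They are commonly modeled by the Darcy--Boussinesq system with piecewise constant coefficients \cite{MO,HNL}, whose well-posedness was established in \cite{CNW}. In a real formation the coefficients change over a zone of small positive width $\eps$, and one hopes that this width can be ignored.

Dong and Wang \cite{DW} proved that it can be ignored on every finite time interval. They left the infinite time interval open. In particular, they asked whether the sharp model captures the Nusselt number, the long-time averaged flux that is the main object of the theory \cite{DC}. Sha, Wang and Wu \cite{SWW} have since shown, in three dimensions, that the attractors, invariant measures and Nusselt number are upper semicontinuous as $\eps\to0$. Convergence results for attractors are also available when a layer becomes impermeable, or thin and impermeable \cite{SW1,SW2}. Upper semicontinuity does not decide whether the sharp model can predict transport that none of the diffuse models has.

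We answer the question of \cite{DW} in the negative, in the two-dimensional setting of that paper. Write $K$ for a layered permeability, $K^\eps$ for its diffuse version, and $\Nu_K(\theta_0)$ for the Nusselt number of the solution with datum $\theta_0$. Pure conduction has $\Nu=1$. Let $\delta>0$ be arbitrary.

First, there is an open set of layered media, each of which has a Rayleigh number at which
\[
\sup_{\theta_0}\Nu_{K^\eps}(\theta_0)-1\le\delta\,\Big(\sup_{\theta_0}\Nu_K(\theta_0)-1\Big)\qquad\text{for all small }\eps>0,
\]
with a positive right-hand side (Theorem \ref{thm-fold}). The sharp model makes this overprediction for an open set of initial data.

Second, failure does not require a special Rayleigh number. There are an open set of layered media, an open set of data and $c>0$ such that, for \emph{every} medium and \emph{every} datum in these sets,
\[
\liminf_{\eps\to0}\Nu_{K^\eps}(\theta_0)-1\le\delta c,\qquad \limsup_{\eps\to0}\Nu_{K^\eps}(\theta_0)-1\ge c
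\]
(Theorem \ref{thm-chaos}).

Both are consequences of Theorem \ref{thm-main}. Take any vector fields $X,Y$ and any positive function $g$ on a closed manifold or a ball. We construct a layered medium for which, up to a small error, convection follows $X$, the convective flux is proportional to $g$, and smoothing the interfaces changes $X$ by a multiple of $\eps Y$. In the case of a ball, this description covers every solution that does not return to the conduction state.

The proof has three parts. We build a medium in which any prescribed finite set of wave numbers is critical. We then show by an explicit computation that small changes of the layering control all growth rates and all quadratic interactions of these modes, subject only to conservation of energy. Finally, we design an energy-conserving system of amplitude equations whose global dynamics simulates $X$.

The strategy belongs to the method of realization of vector fields, introduced by Pol\'a\v cik \cite{Po}. The closest earlier work is that of Vakulenko \cite{V2}, who realized structurally stable dynamics locally in the Oberbeck--Boussinesq equations by making many modes critical and adjusting, among other things, a heat source. The use of neural networks in this method is also due to him \cite{V1}; compare \cite{FN}. The view of energy-conserving quadratic interactions as gates of a circuit is taken from Tao \cite{Ta}. Two-layer convection was used to produce a resonance of two critical modes by Proctor and Jones \cite{PJ}. In our setting there is no source to adjust. The only control is a step function of the vertical variable, and we need to describe all solutions and their response to the transition zones.

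Section 2 introduces the two models, and Section 3 contains preliminary estimates. The structure theorem is proved in Section 4 and the non-convergence results in Section 5. Section 6 discusses their scope. Two technical lemmas are proved in the Appendix.

\section{The sharp and diffuse material interface models}

\subsection{The sharp interface model}
Let $\Omega=\T\times(-H,0)$ with $\T=\R/2\pi\mathbb Z$. A \emph{layered medium} is a positive step function $K(z)$, with values $K_j$ and interfaces $z_j$. Open sets of layered media refer to these finitely many parameters, with $H$ and the number of layers fixed. With porosity and diffusivity equal to one, the model of \cite{DW} is
\begin{equation}\label{model}
\operatorname{div}\bu=0,\qquad \bu=-K(\nabla P+\phi\,\ez),\qquad \partial_t\phi+\bu\cdot\nabla\phi=\Delta\phi .
\end{equation}
We impose $u_2=0$ and $\phi=z$ at $z=0,-H$. The continuity of $u_2$, $P$, $\phi$ and $\partial_z\phi$ at the interfaces is contained in the weak formulation. Multiplying $K$ by a positive constant amounts to changing the Rayleigh number. In terms of $\theta=z-\phi$ and $p=P+z^2/2$,
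\begin{equation}\label{model2}
\bu=K(\theta\,\ez-\nabla p),\qquad \partial_t\theta+\bu\cdot\nabla\theta=\Delta\theta+u_2,\qquad \theta|_{z=0,-H}=0 .
\end{equation}
The conduction state is $\theta=0$.

\subsection{The diffuse interface model}
As in \cite{DW}, let $K^\eps$ be the continuous function that is linear on each $[z_j-\eps,z_j+\eps]$ and equals $K$ elsewhere. The diffuse model is \eqref{model2} with $K^\eps$ in place of $K$. Note that $\|K^\eps-K\|_{L^1}\le C\eps$.

To treat both models together, let $\cK$ be the set of measurable functions $K(z)$ with values in a fixed compact interval of $(0,\infty)$, endowed with the $L^1$ distance. The interval will always be large enough to contain all the media under discussion. For $K\in\cK$, the convective flux and the Nusselt number are
\[
J_K(\theta)=\frac1{|\Omega|}\int_\Omega u_2\theta,\qquad \Nu_K(\theta_0)=1+\limsup_{t\to\infty}\frac1t\int_0^tJ_K(\theta(s))\,ds .
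\]

\section{Preliminary Estimates}

\subsection{Weak formulation and uniform bounds}
Let $(\cdot,\cdot)$ be the $L^2$ product divided by $2\pi$, with norm $\|\cdot\|$. Let $\cH^s$ be the Sobolev scale of the Dirichlet Laplacian, and put $\cX=\cH^{7/4}$ and $\cX^*=\cH^{-7/4}$. For $G\in L^2(\Omega)^2$ let $U_KG=K(G-\nabla p)$, where $p\in H^1$ is determined by $(U_KG,\nabla\varphi)=0$ for all $\varphi\in H^1$. The operator $U_K$ is bounded, self-adjoint and nonnegative. Set
\[
W_K\theta=(U_K(\theta\ez))_2,\qquad L_K=\Delta+W_K,\qquad B_K(\theta,\varphi)=U_K(\theta\ez)\cdot\nabla\varphi .
\]
Then \eqref{model2} reads
\begin{equation}\label{abs}
\partial_t\theta=L_K\theta-B_K(\theta,\theta),\qquad\text{where}\quad (B_K(\theta,\varphi),\varphi)=0 .
\end{equation}
It commutes with the group $O(2)$ of translations and reflections in $x$.

\begin{lemma}\label{lem-est}
The operators $W_K:\cX\to L^2$ and $B_K:\cX\times\cX\to L^2$ are uniformly bounded and depend continuously, in norm, on $K\in\cK$. Moreover,
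\begin{gather}
\|B_K(\theta,\varphi)\|_{\cX^*}+\|B_K(\varphi,\theta)\|_{\cX^*}\le C\|\theta\|_\cX\|\varphi\|,\label{dual}\\
\begin{aligned}
\|(W_{K'}-W_K)\theta\|_{\cX^*}&\le C\|K'-K\|_{L^1}\|\theta\|_\cX,\\
\|(B_{K'}-B_K)(\theta,\theta)\|_{\cX^*}&\le C\|K'-K\|_{L^1}\|\theta\|_\cX^2 .
\end{aligned}\label{lip}
\end{gather}
\end{lemma}
\begin{proof}
Let $\bu=U_KG$. The operator $U_K$ commutes with $\partial_x$, and
\[
\partial_zu_2=-\partial_xu_1,\qquad \partial_z(u_1/K)=\partial_zG_1-\partial_xG_2+\partial_xu_2/K .
\]
Hence $G\mapsto(u_1/K,u_2)$ is bounded on $H^1$ and, by interpolation, on $H^s$ for $0\le s\le1$. In particular $U_K$ maps $H^1$ to $L^q$ for all $q<\infty$, and $H^{3/4}$ to $L^\infty_zL^2_x$. Since $\cX\subset L^\infty\cap W^{1,4}$, the boundedness of $B_K$ and \eqref{dual} follow, after an integration by parts in the first term of \eqref{dual}. Next,
\begin{equation}\label{resolvent}
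U_{K'}-U_K=U_{K'}\,(1/K-1/K')\,U_K .
\end{equation}
This gives $\|(U_{K'}-U_K)G\|\le C\|K'-K\|_{L^1}^{1/2}\|G\|_{H^1}$. Interpolation with the $L^8$ bound gives continuity in $L^4$, and hence the continuity of $W_K$ and $B_K$. It also gives
\[
|((U_{K'}-U_K)G,G')|\le C\|K'-K\|_{L^1}\|G\|_{H^{3/4}}\|G'\|_{H^{3/4}} .
\]
Take $G=\theta\ez$, and $G'=\varphi\ez$ or $G'=\varphi\nabla\theta$ with $\varphi\in\cX$, to get \eqref{lip}.
\end{proof}

\begin{lemma}\label{lem-abs}
For $K\in\cK$ and $\theta_0\in L^2$, equation \eqref{abs} has a unique global weak solution. It belongs to $C^1((0,\infty);\cX)\cap C((0,\infty);\cH^2)$. There is an absorbing ball in $\cH^{15/8}$ independent of $K$. For data in $\cX$, the solution depends continuously in $\cX$ on $(\theta_0,K)$, locally uniformly in time.
\end{lemma}
\begin{proof}
By the previous proof, $\|\bu\|_{L^4}^2\le C\|\theta\|\,\|\theta\|_{H^1}$. So the nonlinearity obeys the estimates of the two-dimensional Navier--Stokes equations, and existence and uniqueness follow as in \cite[Ch.~III]{Te}. Testing \eqref{model} with $\phi_+$ and $(\phi+H)_-$ shows that these two functions decay exponentially in $L^2$. This gives an absorbing ball in $L^2$. The energy identity, the inequality
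\[
\tfrac{d}{dt}\|\nabla\theta\|^2\le C\|\theta\|^2(1+\|\nabla\theta\|^4)
\]
and the uniform Gronwall lemma give one in $\cH^1$. Since $B_K:\cH^1\times\cH^1\to\cH^{-s}$ is bounded for every $s>0$, Duhamel's formula gives one in $\cH^{15/8}$. The other assertions follow from Lemma \ref{lem-est} and \cite[Ch.~3]{He}.
\end{proof}

\subsection{The linear problem}
Let $k\ge1$ and $\theta=f(z)e^{ikx}$. Then $\bu=(iw'/k,w)e^{ikx}$, where $w=W_kf$ solves
\begin{equation}\label{w}
-(w'/K)'+k^2w/K=k^2f,\qquad w(0)=w(-H)=0 .
\end{equation}
For real $f$ we have the two variational formulas
\begin{equation}\label{var}
\int fW_kf=\sup_{w\in H^1_0}\int\Big(2fw-\frac{w'^2/k^2+w^2}{K}\Big)=\inf_{p\in H^1}\int K\big((f-p')^2+k^2p^2\big).
\end{equation}
The operator $W_k$ has a positive kernel. Hence the top eigenvalue $\lambda_k(K)$ of $\partial_z^2-k^2+W_k$ is simple and has a positive eigenfunction $f_k$, which we normalize by $\int f_k^2=1$. Put $w_k=W_kf_k>0$ and $J_k=\int w_kf_k>0$. These quantities are continuous in $K\in\cK$, and $\lambda_k\le C-k^2$. On functions of $z$ alone, $L_K=\partial_z^2$. For a finite set $S$ of positive integers and $A\in\C^S$, we write
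\[
\theta_A=\sum_{k\in\pm S}A_kf_{|k|}(z)e^{ikx},\qquad A_{-k}=\bar A_k .
\]
Translation by $\alpha$ multiplies $A_k$ by $e^{ik\alpha}$, and reflection conjugates it.

\begin{lemma}\label{lem-ell}
Let $K$ be layered, and let $K'=K^\eps$ or $K'=(1+\eps)K$. Then, locally uniformly in $K$,
\[
\int f_k\,(W_k^{K'}-W_k^K)f_k=\eps(\ell_k+o(1))\quad\text{as }\eps\to0 .
\]
In either case $\ell_k$ is continuous in $K$, and positive if $K$ is not constant.
\end{lemma}
\begin{proof}
For $K'=(1+\eps)K$ we have $\ell_k=J_k$. Let $K'=K^\eps$, and let $(w^\eps,p^\eps)$ and $(w_k,p)$ be the vertical velocity and pressure generated by $f_k$ in the two media. By \eqref{resolvent}, the integral equals
\[
\int(1/K-1/K^\eps)\,w^\eps w_k+k^2\int(K^\eps-K)\,p^\eps p .
\]
The functions $w^\eps,p^\eps$ are bounded in $H^1$ and converge in $L^2$, hence uniformly. Since $K^\eps-K$ has integral zero over each transition zone, the second term is $o(\eps)$. The first gives
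\[
\ell_k=\sum_j\Big(\frac1{K_j}+\frac1{K_{j+1}}-2\int_0^1\frac{ds}{sK_j+(1-s)K_{j+1}}\Big)w_k(z_j)^2 .
\]
By convexity, each term with $K_j\ne K_{j+1}$ is positive.
\end{proof}

\subsection{Invariant manifolds}
We use two standard theorems. In both, $r\ge2$ is arbitrary, and the objects are constructed with a fixed invariant cut-off. They then inherit the symmetries of the equation and depend continuously on it.

\smallskip
\noindent\textbf{(CM)} \cite{He,VI,CLL}. Suppose $L_{K_1}\le0$, with kernel $\{\theta_A:A\in\C^S\}$. For $K$ near $K_1$, let $\Pi:\theta\mapsto A$ be the orthogonal projection onto the corresponding modes of $L_K$. On a neighborhood of $0$ in $\cX$, independent of $K$, there are a locally invariant graph $\{\theta_A+h_K(A)\}$, with $\Pi h_K=0$ and $h_K=O(|A|^2)$, and a map $\pi^1$ into $\C^S$. Both $h_K$ and $\pi^1$ are bounded in $C^r$ uniformly in $K$. We have $D\pi^1(0)=\Pi$, and $\pi^1=\Pi$ on the graph. The map $\pi^1$ sends solutions to solutions of the equation on the graph. A solution that stays in the neighborhood converges exponentially to the corresponding solution on the graph.

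\smallskip
\noindent\textbf{(NH)} \cite{F1,F2,F3,HPS}. Let $\mathsf Y_0$ be a smooth vector field in $\R^d$ tangent to a manifold, and let $D$ be a compact domain in that manifold. Suppose the normal directions are contracted exponentially, at a rate more than $r+3$ times the tangential rates of expansion and contraction. If $\mathsf Y$ is close to $\mathsf Y_0$ in $C^{r+2}$, it has a locally invariant graph over a neighborhood of $D$, of $C^r$ size $O(\|\mathsf Y-\mathsf Y_0\|_{C^{r+2}})$. There is a $C^1$ projection of a fixed neighborhood of $D$ onto this graph, which commutes with the local flow and is continuous in $C^1$ with respect to $\mathsf Y$. A solution that stays in the neighborhood converges exponentially to its projection.

\smallskip
All approximations below can be made in $C^r$ for any $r$, so we do not keep track of the loss of finitely many derivatives.

\section{Layered Media with Prescribed Dynamics}

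\subsection{Many critical wave numbers}

\begin{lemma}\label{lem-base}
Let $S_*$ be a nonempty finite set of positive integers. There are $H$ and a nonconstant layered medium $K_0$, symmetric about $z=-H/2$, such that $\lambda_k(K_0)=0$ for $k\in S_*$ and $\lambda_k(K_0)<0$ for all other $k\ge1$. In the bottom layer $K_0=\kappa^2$, where $\kappa\in(0,1)$ is transcendental.
\end{lemma}
\begin{proof}
Put $\|f\|_k^2=\int f'^2+k^2f^2$ and $\nu_k=\sup_{f\in H^1_0}\|f\|_k^{-2}\int fW_kf$. Then $\lambda_k$ has the sign of $\nu_k-1$.

\emph{One layer.} For real $s>0$, let $\Psi(s)$ be the analogous supremum over $f\in H^1(\R)$, where $W_s$ is defined by \eqref{w} on $(0,1)$ with $K=1$. For a layer of thickness $h$ and permeability $a$, the supremum at wave number $k$ is $ah^2\Psi(kh)$. The number $\Psi(s)$ is the spectral radius on $L^2(0,1)$ of the product of $W_s$ and the kernel $e^{-s|z-z'|}/2s$. This is a simple eigenvalue, so $\Psi$ is analytic. Also $0<\Psi(s)\le\min(s,s^{-2})$. Hence $\Psi$ has finitely many maximum points $s_1,\dots,s_m$.

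The analytic functions $t\mapsto\Psi(ts_i)$ are distinct, since otherwise $\Psi$ would be invariant under a dilation. So one of them, say $\Psi(ts_1)$, is strictly larger than the others for all $t>1$ close to $1$. Given $j\in S_*$, put $h_j=ts_1/j$ with such a $t$. Then
\[
\Psi(jh_j)>\Psi(kh_j)\quad\text{for all integers }k\ne j .
\]
Indeed, this holds by the choice of $s_1$ if $ks_1/j$ is a maximum point, and by continuity otherwise. Choose $b\in(0,1)$ with $(1+b)\Psi(kh_j)\le(1-b)\Psi(jh_j)$ for all $j\in S_*$ and $k\ne j$.

\emph{Many layers.} For each $j\in S_*$ place two mirror-image layers of thickness $h_j$ and permeability $t_j/(h_j^2\Psi(jh_j))$, where $|t_j-1|\le b$. Keep these layers at distance at least $2d$ from one another and from the walls, and let $K=\kappa^2$ elsewhere. We claim that, uniformly in $k\ge1$ and in the $t_j$,
\begin{equation}\label{nu}
\nu_k\le(1+1/d)^2\max_j t_j\frac{\Psi(kh_j)}{\Psi(jh_j)}+C\kappa^2 .
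\end{equation}
Use the infimum in \eqref{var}. On each of these layers $I$, take the minimizer $p$ for $I$ alone. Continue it by its endpoint values times $(1-k\operatorname{dist}(z,I))_+$. Since $\int_Ip'^2+k^2p^2\le C\int_If^2$, the trace inequality bounds the total contribution from outside the layers by $C\kappa^2\int f^2$. The layer $I$ contributes at most $t_j\Psi(kh_j)\Psi(jh_j)^{-1}\|\chi_If\|_k^2$. Here the $\chi_I$ are cut-offs with disjoint supports, equal to one on $I$, with $|\chi_I'|\le1/d$. As $\sum_I\|\chi_If\|_k^2\le(1+1/d)^2\|f\|_k^2$, we obtain \eqref{nu}.

The supremum in \eqref{var}, with $w$ supported in one layer and $f$ compactly supported, gives $\nu_j\ge t_j-o(1)$ as $d\to\infty$. Take $d$ large and $\kappa$ small and transcendental. Then $\nu_k<1$ for $k\notin S_*$, while $\nu_j<1$ if $t_j=1-b$ and $\nu_j>1$ if $t_j=1+b$. The Poincar\'e--Miranda theorem gives $(t_j)$ with $\nu_j=1$ for all $j\in S_*$.
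\end{proof}

\subsection{Control of the quadratic interactions}
A \emph{triad field} on $\C^{S_*}$ with weights $\omega_k>0$ is a quadratic vector field
\[
Q_k(A)=\sum_{l+m=k}\gamma_{lm}A_lA_m,\qquad l,m\in\pm S_*,\quad\gamma_{lm}\in\R,
\]
that conserves $\sum\omega_k|A_k|^2$. It is a sum of contributions from \emph{triads} $(k,l,k+l)$ in $S_*$. Each triad has two free coefficients if $k\ne l$, and one if $k=l$. The projection of $-B_K(\theta_A,\theta_A)$ onto the modes in $S_*$ is a triad field $Q^K$ with unit weights.

\begin{lemma}\label{lem-triad}
Let $K_0$ be as in Lemma \ref{lem-base}. For every small $\lambda\in\R^{S_*}$ and every small triad field $Q$ with unit weights, there is a layered medium $K(\lambda,Q)$ with eigenvalues $\lambda_k$, $k\in S_*$, and with $Q^K=Q$. Its interfaces are fixed, it is $C^1$ in $(\lambda,Q)$, and $K(0,0)=K_0$.
\end{lemma}
\begin{proof}
For $k_1+k_2+k_3=0$ in $\pm S_*$, abbreviate $f_{|k_j|},w_{|k_j|}$ to $f_j,w_j$. Define
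\[
t_1=\int\frac{w_1}{k_1}\,(k_2f_2f_3'-k_3f_2'f_3)\,dz,
\]
and $t_2,t_3$ cyclically. We have $\bu\cdot\nabla\theta=\psi_x\theta_z-\psi_z\theta_x$ with stream function $\psi=we^{ikx}/(ik)$, and the form $\int\varphi(\psi_x\theta_z-\psi_z\theta_x)$ is totally antisymmetric. Hence the three coefficients of the triad in $Q^K$ are $t_3-t_2$, $t_1-t_3$, $t_2-t_1$, the first being halved if $k_2=k_3$. For $K_0$ all $f_j,w_j$ are even about the midplane, so all $t_i$ vanish and $Q^{K_0}=0$.

The map $1/K\mapsto(\lambda,Q^K)$ is $C^1$ on $L^\infty$. We show that its derivative at $K_0$ is onto. By density it is then onto on a finite-dimensional space of step functions, and the implicit function theorem finishes the proof.

Measure $z$ from the bottom, and let $I$ be the bottom layer. There $f_k''=k^2f_k-w_k$ and $w_k''=k^2w_k-\kappa^2k^2f_k$. With $\mu_k=\sqrt{k^2-k\kappa}$ and $\tilde\mu_k=\sqrt{k^2+k\kappa}$,
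\begin{align*}
f_k&=\alpha_k\sinh\mu_kz+\tilde\alpha_k\sinh\tilde\mu_kz,\\
w_k&=k\kappa\,(\alpha_k\sinh\mu_kz-\tilde\alpha_k\sinh\tilde\mu_kz).
\end{align*}
Since $k\kappa f_k+w_k>0$, we have $\alpha_k>0$. Write $f_k=\sum c_me^{mz}$, with $m$ ranging over $M_k=\{\pm\mu_k,\pm\tilde\mu_k\}$. The polynomials $k^2\pm k\kappa$ in $\kappa$ have distinct simple roots, and $\kappa$ is transcendental. So the numbers $\mu_k,\tilde\mu_k$, $k\in S_*$, are linearly independent over $\mathbb Q(\kappa)$.

Perturb $1/K$ by $\rho\in C_c^\infty(I)$, denote first variations by a dot, and let $\hat\rho(\nu)=\int\rho e^{\nu z}dz$. The values of $\hat\rho$ at finitely many real points can be prescribed freely. By \eqref{var},
\[
\dot\lambda_k=-\int\rho\,(w_k'^2/k^2+w_k^2).
\]
This is a combination of values of $\hat\rho$ on $M_k+M_k$, in which $\hat\rho(2\mu_k)$ has a nonzero coefficient. The point $2\mu_k$ belongs to no other $M_l+M_l$, so the $\dot\lambda_k$ are arbitrary.

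It remains to obtain arbitrary $\dot Q$ when $\hat\rho$ vanishes on all the sets $M_k+M_k$, so that $\dot\lambda=0$. The linearized eigenvalue problem in $I$ is
\[
\dot w=k^2\dot f-\dot f'',\qquad \kappa^{-2}(k^2\dot w-\dot w'')-k^2\dot f=(\rho w_k')'-k^2\rho w_k .
\]
Its source is orthogonal to all homogeneous solutions. So it has a solution compactly supported in $I$, with
\begin{equation}\label{fdot}
\int\dot fe^{\nu z}dz=-\kappa^2\sum_{m\in M_k}c_m\frac{(k^2-m^2)(\nu m+k^2)}{(k^2-\nu^2)^2-\kappa^2k^2}\,\hat\rho(\nu+m),\qquad\nu\notin M_k .
\end{equation}
The true variation of $(f_k,w_k)$ differs from $(\dot f,\dot w)$ by a multiple of $(f_k,w_k)$. This does not affect $\dot t_i$, because $t_i=0$.

For exponents $m_j\in M_{|k_j|}$, put $\nu_1=m_2+m_3$ and $D_1=k_2m_3-k_3m_2$, and define $\nu_j,D_j$ cyclically. Also put
\[
s_j=\frac{k_j^2-m_j^2}{k_j},\qquad\tilde s_j=\frac{k_j^2-\nu_j^2}{k_j},\qquad\Phi_j=-\frac{\kappa^2s_j(\nu_jm_j+k_j^2)}{k_j(\tilde s_j^2-s_j^2)} .
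\]
Linear independence gives $\nu_j\notin M_{|k_j|}$, so $\Phi_j$ is defined. Vary each of the three modes in $t_i$, integrate by parts, and use \eqref{fdot} at $\nu=\nu_j$. The result is
\begin{equation}\label{T}
\begin{gathered}
\dot t_i=\sum_{m_1,m_2,m_3}c_{m_1}c_{m_2}c_{m_3}\,\hat\rho(m_1+m_2+m_3)\,T_i,\\
T_i=s_i\sum_jD_j\Phi_j+(\tilde s_i-s_i)D_i\Phi_i .
\end{gathered}
\end{equation}

Fix a triad $(k_1,k_2,k_3)=(-k-l,k,l)$. If $k\ne l$, consider the two points $\mu_{k+l}+\mu_k\pm\mu_l$. If $k=l$, consider the point $\mu_{2k}+2\mu_k$. By linear independence, each of these points arises in \eqref{T} from exactly one triad and one choice of exponents, and lies in no $M_j+M_j$. The corresponding $c_m$ are nonzero. Let $\hat\rho$ vanish at all the other points that occur. By Lemma \ref{lem-det}, the values of $\hat\rho$ at the chosen points then give arbitrary coefficients for this triad, and zero for all other triads.
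\end{proof}

\subsection{The amplitude equations}

\begin{definition}\label{def-adm}
Let $S,S'$ be disjoint finite sets of positive integers. Let $Q$ be a triad field on $\C^{S\cup S'}$ with weights $\omega_k$, in which no triad has two entries in $S'$. For $A\in\C^S$ put $Z(A)=(Q_k(A,0))_{k\in S'}$. The field
\[
F_k(A)=\hat\lambda_kA_k+Q_k(A,Z(A)),\qquad k\in S,\quad\hat\lambda_k\in\R,
\]
is \emph{admissible} if
\[
\Re\sum_S\omega_k\bar A_kF_k=\sum_S\omega_k\hat\lambda_k|A_k|^2-\sum_{S'}\omega_k|Z_k(A)|^2
\]
is negative outside the interior of some ball $\mathbb B=\{\sum\omega_k|A_k|^2\le R^2\}$.
\end{definition}

Let $K_0$ be the medium of Lemma \ref{lem-base} for $S_*=S\cup S'$. From now on $J_k$ and $\ell_k$ denote the values at $K_0$. They depend on $S_*$ but not on the coefficients of $F$.

\begin{proposition}\label{prop-real}
Let $F$ be admissible and $\delta>0$. There are a layered medium $K_*$ and constants $\Gamma,\eta>0$ with the following properties. For $K\in\cK$ close to $K_*$, use the time $\hat t=\eta^2t$ and the coordinates $A$ defined by
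\[
(\pi^1\theta)_k=\eta\,\Gamma^{-1/2}\omega_k^{1/2}A_k .
\]
\begin{enumerate}
\item The equation on the center manifold is $dA/d\hat t=F^K(A)$, where $\|F^K-F\|_{C^r(\mathbb B)}\le\delta$. Every solution of \eqref{abs} converges exponentially to a solution on this manifold, which eventually stays in $\mathbb B$.
\item Near the part of the manifold over $\mathbb B$,
\[
\Big|\frac{\Gamma H}{2\eta^2}J_K(\theta)-\sum\omega_kJ_k|A_k|^2\Big|\le\delta .
\]
\item Let $K$ be layered and close to $K_*$, and let $K'=K^\eps$ or $(1+\eps)K$, with $\eps$ small. Along solutions for the medium $K'$ near that part of the manifold, the coordinates $A$ belonging to $K$ satisfy
\[
dA_k/d\hat t=F^K_k(A)+\eps\eta^{-2}(\ell_kA_k+\varrho_k),\qquad|\varrho|\le\delta .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
After rescaling the amplitudes we may assume unit weights. Write $Q=Q^0+Q^1$, where $Q^0$ contains the triads within $S$. We choose $\Gamma$ large, then $\mu$ small, then $\eta$ small. Lemma \ref{lem-triad} provides media $K_1$ and $K_*$ near $K_0$ with
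\[
\begin{array}{llll}
K_1:&\lambda_k=0\ (k\in S),&\lambda_k=-\mu\ (k\in S'),&Q^{K_1}=\sqrt{\mu\Gamma}\,Q^1,\\[2pt]
K_*:&\lambda_k=\eta^2\hat\lambda_k\ (k\in S),&\lambda_k=-\mu\ (k\in S'),&Q^{K_*}=\sqrt{\mu\Gamma}\,Q^1+\eta\sqrt\Gamma\,Q^0 .
\end{array}
\]
All other eigenvalues stay negative and away from zero, and $K_*\to K_1$ as $\eta\to0$. We write $a\in\C^S$ for the unscaled amplitudes, and $a\cdot a'=(\theta_a,\theta_{a'})$, with norm $|a|$.

\emph{Step 1: all solutions become small.} The horizontal mean of $B_K(\theta_a,\theta_a)$ is
\begin{equation}\label{mean}
2\,\partial_z\sum_{k\in S}|a_k|^2w_kf_k ,
\end{equation}
which is nonzero for $a\ne0$. For the medium $K_1$ we have $\frac12\frac d{dt}\|\theta\|^2=(L\theta,\theta)\le0$. So the $\alpha$-limit set of a bounded entire solution consists of solutions lying in $\ker L$. These have zero horizontal mean, and therefore vanish by \eqref{mean}. Thus $0$ is the only bounded entire solution for $K_1$. By Lemma \ref{lem-abs} and compactness, if $K$ is close enough to $K_1$, every solution eventually stays in any prescribed neighborhood of $0$ in $\cX$. Hence (CM) applies to all solutions.

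\emph{Step 2: the cubic term.} Uniformly for $K$ near $K_1$, the reduced field is
\[
\lambda_k(K)a_k+Q_k^K(a,0)+C^K_k(a)+O(|a|^4),
\]
with $C^K$ cubic and continuous in $K$. At $K_1$, the quadratic part $h_2$ of the graph solves $Lh_2=B(\theta_a,\theta_a)$, and
\[
C^{K_1}(a)=-\Pi\big(B(\theta_a,h_2)+B(h_2,\theta_a)\big),\qquad a\cdot C^{K_1}(a)=(Lh_2,h_2).
\]
The component of $h_2$ on the modes in $S'$ is $\sqrt{\Gamma/\mu}\,Z(a)$. The rest of $h_2$ is $O(|a|^2)$ uniformly in $\mu$ and $\Gamma$, by the spectral gap at $K_0$. It contains the response to \eqref{mean}. Therefore
\begin{equation}\label{cubic}
C^{K_1}(a)=\Gamma\,Q^1_S(a,Z(a))+\tilde C(a),\qquad a\cdot C^{K_1}(a)\le-\Gamma|Z(a)|^2-c|a|^4,
\end{equation}
where the cubic $\tilde C$ is bounded, and $c>0$, independently of $\mu$ and $\Gamma$. In the scaled variables the reduced field for $K_*$ is thus $F+\Gamma^{-1}\tilde C+o(1)$ in $C^r(\mathbb B)$ as $\eta\to0$.

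The quadratic term conserves $|a|^2$. By \eqref{cubic}, for $K$ near $K_1$ and $|a|$ below a constant independent of $\eta$,
\[
\tfrac12\tfrac d{dt}|a|^2\le a\cdot(\lambda_k(K)a_k)_k-\Gamma|Z(a)|^2-\tfrac c2|a|^4 .
\]
By admissibility this is negative outside the interior of the scaled ball $\mathbb B$, for $K_*$ and for nearby media. This proves (1). Item (2) follows from $J_K(\theta)=H^{-1}(W_K\theta,\theta)$ and $\theta=\theta_a+O(\eta^2)$, which holds within distance $\eta^2$ of the manifold.

\emph{Step 3: the perturbation.} We first extend $D\pi^1$ to $\cX^*$. Let $\mathcal S$ be the time-one map of \eqref{abs}. The operator $\varphi\mapsto B(\theta,\varphi)+B(\varphi,\theta)$ has norm $O(\|\theta\|_\cX)$ both from $L^2$ to $\cX^*$ and from $\cX$ to $L^2$. The semigroup $e^{tL}$ gains $7/4$ derivatives at the integrable cost $t^{-7/8}$. Apply the singular Gronwall lemma \cite[\S7.1]{He} on each half of the unit time interval. It shows that $D\mathcal S(\theta)$ maps $\cX^*$ to $\cX$, continuously in $\theta$, and equals $e^{L}+O(\|\theta\|_\cX)$ in that norm. Since $\pi^1$ is the composition of $\pi^1\circ\mathcal S$ with the reduced flow at time $-1$,
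\[
D\pi^1(\theta)=\Pi+O(\|\theta\|_\cX)\quad\text{as an operator on }\cX^* .
\]

A solution for $K'$ satisfies \eqref{abs} for $K$ with the additional term
\[
d=(W_{K'}-W_K)\theta-(B_{K'}-B_K)(\theta,\theta).
\]
So $a=\pi^1\theta$ satisfies the reduced equation with the additional term $D\pi^1(\theta)d$. By \eqref{lip} and $\theta=\theta_a+O(\eta^2)$,
\[
D\pi^1(\theta)d=\Pi(W_{K'}-W_K)\theta_a+O(\eps\eta^2).
\]
By Lemma \ref{lem-ell}, the $k$th component of the first term is $\eps(\ell_k(K)+o(1))a_k$. As $K$ is as close to $K_0$ as we please, rescaling gives (3).
\end{proof}

\subsection{An admissible system that simulates a network}
Let $\sigma$ be the inverse function of $y\mapsto y+y^3$. A \emph{network field} on $\R^n$ is a field
\begin{equation}\label{net}
\mathsf N_j(\xi)=-\xi_j-\xi_j^3+\sum_{i=n+1}^{n+m}\mathsf c_{ji}\,\sigma\Big(\mathsf b_i+\sum_{l=1}^n\mathsf v_{il}\xi_l\Big).
\end{equation}
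We build an admissible system whose slow dynamics is $\mathsf N$. Its couplings must respect the addition of wave numbers. For this purpose one unstable mode $P=A_1$ generates a family of \emph{carriers} $A_k\approx P^k$.

Let $n_j=10^j$ for $1\le j\le n+m$. We write $v_j=A_{n_j}$ for $j\le n$ and $y_i=A_{n_i}$ for $i>n$. Put
\[
S'=\{2\}\cup\{2n_j:j\le n+m\}\cup\{n_j+3:j\le n\}.
\]
The carriers $3=c_1<\dots<c_q$ are the integers in $[3,3n_{n+m}]$ that are not in $S'$ and are not of the form $n_j$. Let $S$ consist of $1$, the carriers and the $n_j$. With $c_0=1$, every gap $d_i=c_i-c_{i-1}$ is $1$ or $2$. The numbers $n_i-1$, $n_i-n_j$ and $2n_j+3$, for $j\le n<i$, are carriers.

For small $\vartheta,\beta>0$ and $\tau=\beta^{3/2}$, let $F$ be the field
\begin{align}
\dot P&=(1+\vartheta q)P-|P|^2P-\vartheta q\bar P^2A_3,\label{c1}\\
\dot A_{c_i}&=-A_{c_i}+(q+1-i)P^{d_i}A_{c_{i-1}}-(q-i)\bar P^{d_{i+1}}A_{c_{i+1}}-\beta G_{c_i},\label{c2}\\
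\dot y_i&=-y_i-|y_i|^2y_i+I_i,\label{c3}\\
\dot v_j&=\tau(-v_j-|v_j|^2v_j+I_j)-\bar A_3Z_j+A_{2n_j+3}\bar Z_j .\label{c4}
\end{align}
Here
\[
I_i=\mathsf b_iPA_{n_i-1}+\sum_j\mathsf v_{ij}A_{n_i-n_j}v_j,\qquad I_j=\sum_i\mathsf c_{ji}\bar A_{n_i-n_j}y_i,
\]
and $Z_j=A_3v_j-A_{2n_j+3}\bar v_j$. The quadratic terms $G_k(P,v,y)$ are defined by the identity
\[
\Re\sum_i\bar A_{c_i}G_{c_i}=\Re\Big(\sum_i\bar y_iI_i+\sum_j\bar v_jI_j/J_{n_j}\Big),
\]
whose right-hand side is real-linear in the carriers.

This field has the form in Definition \ref{def-adm}. The weights are $1$ for $P$, $\vartheta$ for the carriers, $\vartheta\beta$ for $y_i$, and $\vartheta\beta/(\tau J_{n_j})$ for $v_j$. The components of $Z(A)$ are $P^2$, $y_i^2$, $v_j^2$ and $Z_j$. They have wave numbers $2$, $2n_i$, $2n_j$ and $n_j+3$, and weights $1$, $\vartheta\beta$, $\vartheta\beta/J_{n_j}$ and $\vartheta\beta/(\tau J_{n_j})$. Let $\mathbf a$ be the vector of carriers. The energy $E=\sum_S\omega_k|A_k|^2$ satisfies
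\begin{equation}\label{energy}
\begin{split}
\tfrac12\dot E={}&(1+\vartheta q)|P|^2-|P|^4-\vartheta|\mathbf a|^2-\vartheta\beta\sum_i(|y_i|^2+|y_i|^4)\\
&-\vartheta\beta\sum_jJ_{n_j}^{-1}\big(|v_j|^2+|v_j|^4+|Z_j|^2/\tau\big),
\end{split}
\end{equation}
so $F$ is admissible.

Where $P\neq0$, we factor out translations by replacing $A_k$ with $A_ke^{-ik\arg P}$. In these variables $P>0$, and we put $\xi=\Re v$.

\begin{proposition}\label{prop-circ}
Suppose $\mathsf N(\xi)\cdot\xi<0$ for $|\xi|\ge R_0$, and fix $\vartheta$ small. For small $\beta$, every $O(2)$-equivariant field $\tilde F$ close enough to $F$ has the following properties, in which $o(1)$ refers to $\beta\to0$.
\begin{enumerate}
\item There is a forward invariant manifold, consisting of the translates of a graph in $\R^S$ over $\{|\xi|\le R_0\}$. On it $\arg P$ is constant, $|A|\le C$, and $\dot\xi=\tau\tilde{\mathsf N}(\xi)$ with $\|\tilde{\mathsf N}-\mathsf N\|_{C^r}=o(1)$.
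\item Every orbit in $\mathbb B$ either tends to $0$ or converges exponentially to an orbit on this manifold.
\item The projection $\pi^2:A\mapsto\xi$ given by {\rm(NH)} satisfies $D\pi^2=d\xi+o(1)$ on the manifold. There $\sum\omega_kJ_k|A_k|^2=(\vartheta\beta/\tau)(|\xi|^2+o(1))$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the carriers.} Consider \eqref{c1}--\eqref{c2} with $\beta=0$. For every $\vartheta$, the state $P=1$, $\mathbf a=(1,\dots,1)$ is an equilibrium. The coupling among the carriers is skew-Hermitian, so $\frac12\frac d{dt}|\mathbf a|^2\le-|\mathbf a|^2+q|P|^3|\mathbf a|$. Together with \eqref{energy}, this bounds $P$ and $\mathbf a$ for large times, uniformly in $\vartheta$. For small $\vartheta$, \eqref{c1} then shows that $|P|\ge1/2$ eventually, unless $P\equiv0$. When $\vartheta=0$, the equilibrium is linearly stable modulo translations, and it attracts all orbits with $P\neq0$. By perturbation on a compact set, the same is true for small $\vartheta$. We fix such a $\vartheta$.

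\emph{Step 2: bounds uniform in $\beta$.} Consider a bounded entire solution of $F$, and put $E_0=|P|^2+\vartheta|\mathbf a|^2+\vartheta\beta|y|^2$. By \eqref{energy}, $\frac12\dot E\le C-E_0-c\beta|v|^4$. Hence $E\le C+C\beta^{1/2}/\tau\le C/\beta$, and so $|v|\le C\beta^{-1/4}$. It follows that
\[
\tfrac12\dot E_0\le C-E_0+C\beta|v||\mathbf a||y|\le C-E_0+C\beta^{1/4}E_0 .
\]
Thus $|P|+|\mathbf a|\le C$. The last two terms of \eqref{c4} do not increase $|v_j|$. So \eqref{c3} and \eqref{c4} give
\[
\sup|y|^3\le C(1+\sup|v|),\qquad\sup|v|^3\le C\sup|y| .
\]
Therefore $|A|\le R$, with $R\ge R_0$ independent of $\beta$.

\emph{Step 3: where orbits go.} The subspace $P=0$ is invariant, and by \eqref{energy} its orbits tend to $0$. It is the stable manifold of the hyperbolic equilibrium $0$. There is $p_0>0$, independent of $\beta$, such that $|P|$ grows whenever $0<|P|\le p_0$ and $|A|\le R+1$. So the bounded entire solutions with $|P|\ge p_0$ form a compact attractor $\mathfrak A$ with basin $\{P\ne0\}$.

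As $\beta\to0$, solutions in $\mathfrak A$ converge along subsequences to bounded entire solutions of the system with $\beta=\tau=0$. By Step 1, these have $P=A_{c_i}=1$ modulo translations. Then \eqref{c4} reads $\dot v=-4i\operatorname{Im}v$, so $v$ is real and constant. Equation \eqref{c3} is a contraction, so $y$ is constant too. Hence $\mathfrak A$ approaches the manifold of equilibria
\[
\mathcal M_0:\qquad P=A_{c_i}=1,\quad v=\xi\in\R^n,\quad y=\sigma(\mathsf b+\mathsf v\xi).
\]

Now let $\tilde F$ be close to $F$. By compactness, each of its orbits in $\mathbb B$ reaches, in bounded time, either a small trapping neighborhood of $\mathfrak A$ or a very small neighborhood of $0$. In the second case it either tends to $0$, or leaves close to the unstable manifold of $0$ for $F$. Since $P\ne0$ there, it then reaches the trapping neighborhood.

\emph{Step 4: the slow manifold.} For $\beta=\tau=0$, the linearization along $\mathcal M_0$ is block triangular. Its normal blocks are stable: the block of Step 1, the eigenvalue $-4$ for $\operatorname{Im}v$, and the eigenvalues $-1-3y_i^2$ and $-1-y_i^2$. Its $\xi$-rows vanish, so the projection along the stable directions is $d\xi$. Take $\tilde F$ within $\beta^2$ of $F$, and apply (NH) over $|\xi|\le R+2$. We obtain a graph that is $O(\beta)$-close to $\mathcal M_0$ in $C^r$. By reflection symmetry it lies in $\R^S$, and so $\arg P$ is constant on it. On the graph, \eqref{c4} becomes
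\begin{align*}
\dot\xi_j&=\tau(\mathsf N_j(\xi)+O(\beta))-(A_3-A_{2n_j+3})^2\xi_j+O(\beta^2)\\
&=\tau(\mathsf N_j(\xi)+O(\beta^{1/2}))
\end{align*}
in $C^r$. This field points inward for $R_0\le|\xi|\le R+2$. With Step 3 we obtain (1) and (2); the phase $\arg P$ converges because its derivative decays exponentially. The first claim of (3) is the continuity in (NH). The second holds because all the other weights are $O(1)$, while $\beta/\tau\to\infty$.
\end{proof}

\subsection{The structure theorem}
Let $M$ be a closed Riemannian manifold or a closed Euclidean ball. Let $X,Y$ be smooth vector fields on $M$, with $X$ pointing strictly inward along $\partial M$. Let $g>0$ be a smooth function on $M$.

\begin{theorem}\label{thm-main}
For every $r\ge1$ and every small $\delta>0$ there exist a height $H$, a layered medium $K_*$, a neighborhood $\cN$ of $K_*$ in $\cK$, constants $T,c_*>0$ and open sets $\cO\subset\cO_1\subset\cX$, such that the following holds for all $K\in\cN$.
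\begin{enumerate}
\item There are a $C^r$ embedding $\Theta_K:\T\times M\to\cX$, in which $\T$ acts by horizontal translation, and a vector field $X_K$ on $M$, continuous in $K$, with $\|X_K-X\|_{C^r}\le\delta$. The function $\Theta_K(\alpha,\zeta(t))$ solves \eqref{abs} whenever
\begin{equation}\label{red}
T\dot\zeta=X_K(\zeta).
\end{equation}
The set $\cO$ contains $\Theta_K(\alpha,\zeta)$ if $\operatorname{dist}(\zeta,\partial M)\ge\delta$.
\item There is a $C^1$ map $\pi_K:\cO_1\to M$ with $\pi_K\Theta_K(\alpha,\zeta)=\zeta$. A solution starting in $\cO$ stays in $\cO_1$. Its image $\zeta=\pi_K\theta$ solves \eqref{red}, and $\theta-\Theta_K(\alpha,\zeta)$ decays exponentially for some $\alpha$. For $K'\in\cN$ and $\theta\in\cO_1$,
\[
|J_{K'}(\theta)/c_*-g(\pi_K\theta)|\le\delta .
\]
\item If $M$ is a ball, every solution with data in $L^2$ either tends to $0$ or enters $\cO$.
\item There are $\eps_0>0$ and a neighborhood $\cU$ of $K_*$ among layered media with the following property. Let $K\in\cU$, $0<\eps<\eps_0$, and $K'=K^\eps$ or $K'=(1+\eps)K$. Then $K'\in\cN$. If $\theta'$ is a solution for the medium $K'$ starting in $\cO$, then $\zeta=\pi_K\theta'$ satisfies
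\begin{equation}\label{shadow}
T\dot\zeta=X_K(\zeta)+\gamma\eps\,\big(Y(\zeta)+\varrho(t)\big),\qquad|\varrho(t)|\le\delta .
\end{equation}
The constant $\gamma>0$ is independent of $K$, $\eps$ and $\theta'$.
\end{enumerate}
If $X$ depends affinely on a parameter in $[-1,1]$, then $K_*$ and $X_{K_*}$ can be chosen continuous in that parameter.
\end{theorem}
\begin{proof}
The perturbation in Proposition \ref{prop-real} is diagonal, with positive entries $\ell_k$ whose ratios we do not control. We first embed $M$ so that every such perturbation acts like a multiple of $Y$. If $M$ is a ball, extend $X,Y,g$ to a slightly larger one.

\emph{Step 1: the embedding.} For large $n$, let $\mathsf j$ embed $M$ in the hyperplane $\{y_1+\dots+y_{n-1}=0\}$ of $\R^{n-1}$. Let $\operatorname{pr}$ be the nearest-point projection onto $\mathsf j(M)\cong M$. On the positive orthant of $\R^n$ use the coordinates $y_i=\log\xi_i$, and write $y=(y',y_n)$ and $\mathbf 1=(1,\dots,1)$. For $a$ small and $\Lambda$ large, define
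\begin{gather*}
\iota(\zeta)=\big(\mathsf j(\zeta)/a-\Lambda\mathbf 1,\ \tfrac12\log g(\zeta)\big),\qquad \mathsf p(y)=\operatorname{pr}\big(a(y'+\Lambda\mathbf 1)\big),\\
\mathsf m(y)=\sum_{i=1}^ny_i+(n-1)\Lambda-\tfrac12\log g(\mathsf p(y)),\qquad\pi^0(y)=e^{\mathsf m(y)Y}\mathsf p(y),
\end{gather*}
where $e^{sY}$ is the flow of $Y$. On $\iota(M)$ we have $\mathsf m=0$ and $D\mathsf p=O(a)$. So $\pi^0\circ\iota$ is the identity, and on $\iota(M)$
\begin{equation}\label{cone}
\xi_i\frac{\partial\pi^0}{\partial\xi_i}=Y+O(a)\quad(1\le i\le n),\qquad|\xi|^2=g+\sum_{i<n}e^{2y_i}.
\end{equation}
Choose $a$, and then $\Lambda$, so that both error terms are below $\delta/2$.

A neighborhood of $\iota(M)$ is a disc bundle with projection $\pi^0$. Lift $X$ by a linear connection and add a strong radial contraction of the fibers. This gives a field $\mathsf X$ to which (NH) applies, with projection $\pi^0$. Extend it to $\R^n$ so that $\mathsf X_j=-\xi_j-\xi_j^3$ for $|\xi|\ge R_0$.

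If $M$ is a ball, the bundle is a product. A thin ellipsoid around $\iota(M)$ is then a trapping region, all of whose orbits approach $\iota(M)$. By the disc theorem \cite{Pa}, it is the image of a round ball under a compactly supported diffeomorphism of $\R^n$. We can therefore choose the extension so that the pushed-forward radius strictly decreases outside the ellipsoid.

\emph{Step 2: the medium.} By Lemma \ref{lem-net}, there is a network field $\mathsf N$, as close to $\mathsf X$ as we wish in $C^r(\{|\xi|\le R_0\})$, with $\mathsf N\cdot\xi<0$ for $|\xi|\ge R_0$. Its size determines $S$ and $S'$, and hence $K_0$, $J_k$ and $\ell_k$. Next choose $\vartheta$ and $\beta$ as in Proposition \ref{prop-circ}. Finally apply Proposition \ref{prop-real} to $F$, with an accuracy that is small compared with all the previous choices.

For $K$ near $K_*$, Proposition \ref{prop-circ} applies to $F^K$ and gives a field $\tilde{\mathsf N}$ close to $\mathsf X$. By (NH), $\tilde{\mathsf N}$ has an invariant graph over $M$, carrying a field $X_K$ close to $X$, and a projection $\pi^3$ that is $C^1$-close to $\pi^0$. Let $\Theta_K$ be the composition of the three graphs, and put
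\[
\pi_K=\pi^3\circ\pi^2\circ\pi^1,\qquad T=\frac1{\tau\eta^2},\qquad c_*=\frac{2\eta^2\vartheta\beta}{\tau\Gamma H}.
\]
Let $\cO_1$ be a small neighborhood of the part of $\Theta_{K_*}(\T\times M)$ at distance at least $\delta$ from the boundary. This compact set attracts a neighborhood of itself uniformly. So there are a smaller neighborhood $\cO$ and a neighborhood $\cN$ of $K_*$ such that, for all media in $\cN$, solutions from $\cO$ stay in $\cO_1$. Items (1) and (2) now follow from the two propositions and \eqref{cone}. Item (3) follows from Proposition \ref{prop-real}(1), Proposition \ref{prop-circ}(2) and the last paragraph of Step 1.

\emph{Step 3: the perturbation.} Apply $D\pi^2$ to the equation in Proposition \ref{prop-real}(3). Multiplying $A_k$ by a positive number does not change its phase, so $d\xi$ sends $(\ell_kA_k)_k$ to $(\ell_{n_j}\xi_j)_j$. Hence
\[
d\xi_j/d\hat t=\tau\tilde{\mathsf N}_j(\xi)+\eps\eta^{-2}(\ell_{n_j}\xi_j+\varrho_j').
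\]
The error $\varrho'$ is as small as we wish compared with $\min\ell_{n_j}$, because $\beta$, the accuracy in Proposition \ref{prop-real}, and $\cO_1$ are chosen after the $\ell_k$. Now apply $D\pi^3$ and use \eqref{cone}. We get \eqref{shadow} with $\gamma=T\sum_j\ell_{n_j}$.

For an affine family, construct $\mathsf X$ and $\mathsf N$ at the two endpoints and interpolate linearly. Then only the coefficients $\mathsf c_{ji}$ depend on the parameter. They enter $Q^0$ but not $Q^1$, so $K_1$ is fixed and $K_*$ is continuous by Lemma \ref{lem-triad}. All choices are uniform by compactness.
\end{proof}

\begin{remark}
Every property of $X$ that survives $C^r$-small perturbations is inherited by an open set of layered media. For example, any Anosov flow occurs, up to orbit equivalence and horizontal translation, as an attractor of \eqref{model}.
\end{remark}

\section{Non-convergence}

\subsection{Failure for all small widths}

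\begin{theorem}\label{thm-fold}
For every $\delta_0>0$ there is a nonempty open set of layered media, each of which has a positive multiple $K$ with the following property. There are $c>0$ and $\eps_0>0$ such that
\[
\Nu_K(\theta_0)-1\ge c\quad\text{for all }\theta_0\text{ in a nonempty open subset of }\cX,
\]
whereas
\[
\Nu_{K^\eps}(\theta_0)-1\le\delta_0c\quad\text{for all }\theta_0\in L^2\text{ and all }0<\eps<\eps_0 .
\]
\end{theorem}
\begin{proof}
Let $M=[-1,1]$, $I_1=[-\frac18,\frac18]$ and $I_2=[\frac38,\frac58]$. Apply Theorem \ref{thm-main}, with $\delta<10^{-3}$ small, to
\[
X=\zeta^2(\tfrac12-\zeta)+10^{-3}s\quad(|s|\le1),\qquad Y=1,
\]
and a function $g$ equal to $1$ on $I_1$ and to $\delta$ on $I_2$. Outside $I_1\cup I_2$, the field $X_K$ points towards $I_2$, with speed at least $3\cdot10^{-3}$. Put $m(K)=\min_{I_1}X_K$. Along the family $K_*(s)$, this function is negative at $s=-1$ and positive at $s=1$. So some member $K_\flat$ has $m(K_\flat)=0$. We use the sets $\cU$, $\cN$, $\cO$ belonging to $K_\flat$, and take $\gamma\eps_0<10^{-3}$.

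(a) Suppose $m(K)\le0$. Then $X_K$ has a zero in $I_1$, and orbits starting to the left of $I_1$ converge to the leftmost zero. So $\Nu_K-1\ge(1-\delta)c_*$ on the nonempty open set $\cO\cap\pi_K^{-1}((-\frac12,-\frac14))$.

(b) Suppose $K\in\cU$ and $m(K)\ge0$, and let $K'=K^\eps$ or $(1+\eps)K$. By \eqref{shadow}, $T\dot\zeta\ge\gamma\eps(1-\delta)>0$ on $I_1$. So $\zeta$ eventually enters $I_2$ and stays there. By Theorem \ref{thm-main}(2) and (3), every solution for $K'$ has $\Nu_{K'}-1\le2\delta c_*$. In view of (a), this also shows that $m(K')>0$.

Hence every $K\in\cU$ with $m(K)=0$ has the stated property, with $c=(1-\delta)c_*$, once $2\delta\le\delta_0(1-\delta)$.

Fix a small $\eps>0$. By (b), $m((1+\eps)K_\flat)>0$. Also $m(K_\flat/(1+\eps))<0$, since otherwise (b) would give $m(K_\flat)>0$. Both inequalities persist for layered media near $K_\flat$. By the intermediate value theorem, each such medium has a multiple in $\cU$ at which $m=0$.
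\end{proof}

\begin{remark}
The sharp model in Theorem \ref{thm-fold} has a steady state with flux at least $c$. Every invariant measure of the diffuse model has mean flux at most $\delta_0c$. For $\delta_0<1$, the Dirac mass at this steady state is therefore not a limit of invariant measures of the diffuse models.
\end{remark}

\subsection{Failure on open sets of media and data}

\begin{theorem}\label{thm-chaos}
For every $\delta_0>0$ there are $c>0$, a nonempty open set $\cU$ of layered media and a nonempty open set $\cO\subset\cX$ such that, for all $K\in\cU$ and all $\theta_0\in\cO$,
\[
\liminf_{\eps\to0}\Nu_{K^\eps}(\theta_0)-1\le\delta_0c,\qquad\limsup_{\eps\to0}\Nu_{K^\eps}(\theta_0)-1\ge c .
\]
\end{theorem}
\begin{proof}
Let $\mathsf A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda>2$ and $1/\lambda$. Write $q^u,q^s$ for the components of $q\in\R^2$ along the unit eigenvectors $e^u,e^s$. Let $M$ be $(\R^2/\mathbb Z^2)\times[0,1]$, with $(q,1)$ glued to $(\mathsf Aq,0)$, and call the last coordinate $h$. Take
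\[
X=\partial_h,\qquad Y=\chi(h)\,e^u,\qquad\text{where }0\le\chi\in C_c^\infty(0,1),\quad\textstyle\int\chi=1 .
\]
Let $g=1$ near one closed orbit of $X$, and $g=\delta_0/4$ near another. Apply Theorem \ref{thm-main} with $r=1$ and $\delta$ small. Below, $C$ is an absolute constant.

Fix $K\in\cU$ and $\theta_0\in\cO$. For $0\le\eps<\eps_0$ let $\zeta^\eps=\pi_K\theta^\eps$, where $\theta^\eps$ is the solution for $K^\eps$ and $K^0=K$. All these curves start at the same point. Put $s=\gamma\eps$, and assume $s\le\delta$. Using $h$ as time, \eqref{shadow} becomes
\[
dq/dh=V(q,h)+s\big(\chi(h)e^u+O(\delta)\big),\qquad\|V\|_{C^1}\le C\delta,
\]
where $V$ does not depend on $\eps$. Let $q_n(\eps)\in\R^2$, $n\ge0$, be the successive crossings of $h=0$, lifted to the plane. They are continuous in $\eps$. With $d_n=q_n(\eps)-q_n(0)$, Gronwall's lemma gives
\begin{equation}\label{return}
|q_{n+1}-\mathsf Aq_n|\le C\delta,\qquad|d_{n+1}-\mathsf A(d_n+se^u)|\le C\delta(|d_n|+s).
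\end{equation}
The first, incomplete passage gives $-C\delta s\le d_0^u\le Cs$ and $|d_0^s|\le C\delta s$. For small $\delta$, induction on \eqref{return} yields
\begin{equation}\label{grow}
d_n^u\ge\max(|d_n^s|,2^ns),\qquad n\ge1 .
\end{equation}

As in the construction of Franks \cite{Fr}, put $\Xi(\eps)=\lim_{n\to\infty}\lambda^{-n}q_n^u(\eps)$. By the first inequality in \eqref{return}, the limit is uniform, so $\Xi$ is continuous, and
\[
|q_n^u(\eps)-\lambda^n\,\Xi(\eps)|\le C\delta .
\]
By \eqref{grow}, $\Xi(\eps)>\Xi(0)$ for every small $\eps>0$. So $\Xi$ maps every interval $(0,\eps_1)$ onto a set containing an open interval.

Let $p$ be a periodic point of $\mathsf A$ on one of the two closed orbits. Since $e^s$ has irrational slope, the numbers $(p+\mathbf k)^u$, $\mathbf k\in\mathbb Z^2$, are dense in $\R$. Hence there are arbitrarily small $\eps>0$ for which $\Xi(\eps)=(p+\mathbf k)^u$ for some $\mathbf k$. For such $\eps$, the unstable component of $q_n-\mathsf A^n(p+\mathbf k)$ is at most $C\delta$. By \eqref{return}, so is the stable component when $n$ is large. Thus $\zeta^\eps$ eventually stays within $C\delta$ of the closed orbit, where $g$ is constant.

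By Theorem \ref{thm-main}(2), $\Nu_{K^\eps}(\theta_0)-1$ is at least $(1-\delta)c_*$ along one sequence $\eps\to0$, and at most $(\delta_0/4+\delta)c_*$ along another. Take $c=(1-\delta)c_*$.
\end{proof}

\section{Conclusion and Remarks}

The sharp interface model, although valid on every finite time interval, need not capture the Nusselt number. The convective flux can be wrong by an arbitrarily large factor. For the maximal flux this happens at a suitable Rayleigh number, for all small transition widths. For the flux of a given solution it happens on open sets of media and data. In the planar setting, no general theorem can therefore improve upper semicontinuity to convergence.

The media are designed for the purpose. The height, the number of layers and the permeability contrast depend on the prescribed dynamics and accuracy. The Rayleigh number is close to its critical value, and the flux scale $c_*$ is small, so the errors are large relative to the convective flux and not relative to the total flux. In Theorem \ref{thm-chaos}, we do not claim that either sequence of widths can be replaced by a set of positive measure.

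Several questions remain. We do not know whether the maximal Nusselt number converges for almost every Rayleigh number, or whether similar failures occur in a fixed medium with few layers at large Rayleigh number. In a three-dimensional box with square cross-section, each critical wave number carries several modes, and the construction of Section 4 would have to be extended.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

\begin{lemma}\label{lem-det}
Let $\kappa$ be transcendental, $a=k+l$, $(k_1,k_2,k_3)=(-a,k,l)$ and $m_j^2=k_j^2-|k_j|\kappa$. Define $T_i$ by \eqref{T}. If $k=l$ and $m_2=m_3$, then $T_2-T_3\ne0$. If $k\ne l$, the two vectors $(T_2-T_3,\,T_1-T_2)$ obtained from $(m_1,m_2,\pm m_3)$ are linearly independent.
\end{lemma}
\begin{proof}
Here $(s_1,s_2,s_3)=(-\kappa,\kappa,\kappa)$. Put
\[
E_j=(\tilde s_j-s_j)D_j\Phi_j=-\frac{\kappa^2s_jD_j(\nu_jm_j+k_j^2)}{2k_j^2-\nu_j^2-m_j^2},\qquad\Sigma=\sum_j\frac{k_jE_j}{m_j^2-\nu_j^2},
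\]
so that $T_i=E_i+s_i\Sigma$. For $j=1,2,3$, the denominators of $E_j$ are
\[
2(kl+a\kappa-m_2m_3),\qquad-2m_3D_2/l,\qquad2m_2D_3/k .
\]
Hence
\begin{gather*}
E_1=\frac{\kappa^3(km_3-lm_2)(m_1(m_2+m_3)+a^2)}{2(kl+a\kappa-m_2m_3)},\\
E_2=\frac{\kappa^3l\,(m_2(m_1+m_3)+k^2)}{2m_3},\qquad E_3=-\frac{\kappa^3k\,(m_3(m_1+m_2)+l^2)}{2m_2}.
\end{gather*}
It follows that
\[
T_2-T_3=\frac{\kappa^3kl}{2m_2m_3}\big((a-2\kappa)m_1+(a-\kappa)(m_2+m_3)\big),\qquad T_1-T_2=E_1-E_2-2\kappa\Sigma .
\]
The first expression is nonzero by the linear independence of the square roots. This settles the case $k=l$.

Let $k\ne l$. The determinant of the two vectors is an element of the degree eight extension $\mathbb Q(\kappa)(m_1,m_2,m_3)$. Since $\kappa$ is transcendental, it suffices to show that it does not vanish identically as an algebraic function of $\kappa$. Let $\kappa\to a$. Then $m_1^2=a(a-\kappa)\to0$, while $m_2^2$ and $m_3^2$ tend to $-kl$. For one sign of $m_3$ we have $m_2-m_3=O(m_1^2)$, and for the other $m_2+m_3=O(m_1^2)$.

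For both signs, $T_2-T_3$ has exact order $m_1$, all the $E_j$ are bounded, and the terms $j=2,3$ of $\Sigma$ are $O(1/m_1)$. For the first sign, $m_1^2-\nu_1^2\to4kl$, so $T_1-T_2=O(1/m_1)$. For the second sign, $m_1^2-\nu_1^2\sim m_1^2$ and $E_1\to-a^4m_2/2\ne0$, so $T_1-T_2$ has exact order $m_1^{-2}$. The determinant therefore has exact order $m_1^{-1}$.
\end{proof}

The next lemma is a weighted form of the approximation theorem for neural networks \cite{HSW}.

\begin{lemma}\label{lem-net}
Let $\varphi\in C_c^\infty(\R^n)$, $R>0$, $r\ge1$ and $\delta>0$. There is a finite sum $\tilde\varphi=\sum\mathsf c_i\,\sigma(\mathsf v_i\cdot\xi+\mathsf b_i)$ such that
\[
\|\tilde\varphi-\varphi\|_{C^r(\{|\xi|\le R\})}+\sup_{\xi\in\R^n}\frac{|\tilde\varphi-\varphi|}{1+|\xi|}\le\delta .
\]
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the closure of the finite sums, with complex coefficients, in this norm. A uniformly bounded sequence that converges in $C^r_{\rm loc}$ converges in this norm. For $j\ge1$ we have $|\sigma^{(j)}(t)|\le C_j(1+|t|)^{1/3-j}$. Taking difference quotients in $b$ twice, we find that $\sigma''(v\cdot\xi+b)\in\mathcal Z$ for all $v$ and $b$.

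The function $\sigma''$ is integrable and not zero, so its Fourier transform is nonzero at some $\omega\ne0$. Riemann sums and truncation show that $\mathcal Z$ contains
\[
\int\sigma''(v\cdot\xi+b)\,e^{-i\omega b}\,db=\widehat{\sigma''}(\omega)\,e^{i\omega v\cdot\xi}.
\]
So $\mathcal Z$ contains all plane waves. By Fourier inversion it contains $\varphi$. Finally, take real parts.
\end{proof}

\end{document}
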